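# Spherical maximal operators on Métivier groups: the sharp $L^p$ improving range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_E$ be the local maximal operator for horizontal spherical means on a Métivier group $\mathbb R^d\times\mathbb R^m$, with radii in $E\subset[1,2]$. We determine its $L^p\to L^q$ type set up to the boundary, for $E=[1,2]$ whenever $d\ge4$, and for every $E$ whenever $2\le m\le d-2$. The answer depends on the least dimension of a subspace invariant under all structure matrices of the group.

## 1. Introduction

This paper determines the $L^p$ improving range of local spherical maximal operators on Métivier groups. Write points of $G=\mathbb R^d\times\mathbb R^m$ as $x=(\underline x,\bar x)$, with the product
$$x\cdot y=(\underline x+\underline y,\ \bar x+\bar y+\underline x^\intercal J\underline y).$$
Here $\underline x^\intercal J\underline y=(\underline x^\intercal J_i\underline y)_{i=1}^m$ and the $J_i$ are skew symmetric. We assume the *Métivier condition*: $J^{\bar\theta}=\sum_i\bar\theta_iJ_i$ is invertible for all $\bar\theta\neq0$. This covers the Heisenberg groups ($m=1$) and the groups of Heisenberg type, for which $(J^{\bar\theta})^2=-|\bar\theta|^2I$. With $d\omega$ the normalized measure on $S^{d-1}$, the spherical means are
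$$f*\mu_t(x)=\int_{S^{d-1}}f\big(x\cdot(t\omega,0)\big)\,d\omega .$$
The spheres have codimension $n=m+1$ in a space of dimension $D=d+m$. For nonempty $E\subset[1,2]$ and Schwartz functions $f$ put
$$M_Ef=\sup_{t\in E}|f*\mu_t|.$$

These means go back to Nevo and Thangavelu [11]. For $d\ge4$ the supremum over all $t>0$ is bounded on $L^p$ exactly when $p>d/(d-1)$. This is due to Müller and Seeger [9] and, on Heisenberg groups, independently to Narayanan and Thangavelu [10]. See [16] for general two step groups and [8] for $\mathbb H^1$.

The study of $L^p\to L^q$ bounds was begun by Bagchi, Hait, Roncal and Thangavelu [3], with a view to sparse domination. Roos, Seeger and Srivastava [14] bounded $M_{[1,2]}$ on all Métivier groups with $d\ge4$, in a quadrilateral that depends only on $d$ and $m$. They showed that it is sharp for $m=1$ and posed the problem of sharpness for $m\ge2$. In [15] they treated restricted dilation sets for $m=1$, following the Euclidean results of [2, 12].

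The solution for $m\ge2$ involves a third integer. Call $V\subset\mathbb R^d$ *invariant* if $J_iV\subset V$ for all $i$, and set
$$k=\min\{\dim V:\ V\ne\{0\}\text{ an invariant subspace}\},\qquad h=\frac{d+k-2}2 .$$
One always has $n\le k\le d$.

**Theorem 1.1.** *Let $G$ be a Métivier group with $d\ge4$. Let $\mathcal R$ be the convex hull of*
$$Q_1=(0,0),\quad Q_2=\big(\tfrac{d-1}d,\tfrac{d-1}d\big),\quad Q_3=\big(\tfrac{D-1}{D+m},\tfrac{n}{D+m}\big),\quad Q_4=\big(\tfrac D{nq_4},\tfrac1{q_4}\big),$$
*where*
$$q_4=\frac Dn+1+\frac2{d+k-2}.$$
*Then $M_{[1,2]}:L^p(G)\to L^q(G)$ is bounded if $(\frac1p,\frac1q)$ is an interior point of $\mathcal R$, and unbounded if $(\frac1p,\frac1q)\notin\mathcal R$.*

The quadrilateral of [14] results from replacing $k$ by $n$ in these formulas.

For general $E$, let $N(E,\delta)$ be the least number of intervals of length $\delta$ that cover $E$. For $\alpha\ge0$ let $\kappa_E(\alpha)$ be the infimum of all $\kappa$ such that
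$$N(E\cap I,\delta)\lesssim_\kappa\delta^{-\kappa}(|I|/\delta)^\alpha\qquad\text{for all intervals $I$ and }0<\delta\le|I|\le1 .$$
Thus $\alpha+\kappa_E(\alpha)$ is the Legendre–Assouad function of Beltran, Roos and Seeger [4]; see [13] for its role in the Euclidean problem. The function $\kappa_E$ is continuous and nonincreasing, and $0\le\kappa_E(\alpha)\le(1-\alpha)_+$. Its value $\beta=\kappa_E(0)$ is the upper Minkowski dimension of $E$.

For $0\le\alpha\le1$ define $Q(\alpha)=(\frac1p,\frac1q)$ by
$$\frac qp=\frac{D-\kappa}n,\qquad q=\frac{D-\kappa}n+1+\frac\alpha h,\tag{1.1}$$
with $\kappa=\kappa_E(\alpha)$. Let $\mathcal R(E)$ be the convex hull of these points, of $Q_1$, and of $Q_{2,\beta}=(\frac{d-1}{d-1+\beta},\frac{d-1}{d-1+\beta})$.

**Theorem 1.2.** *Let $G$ be a Métivier group and let $E\subset[1,2]$ be nonempty.*

*(i) If $2\le m\le d-2$, then $M_E:L^p(G)\to L^q(G)$ is bounded for $(\frac1p,\frac1q)$ in the interior of $\mathcal R(E)$.*

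*(ii) For any $m\geq 1$, it is unbounded for $(\frac1p,\frac1q)\notin\mathcal R(E)$.*

Since $\kappa_{[1,2]}(\alpha)=(1-\alpha)_+$, we have $\mathcal R([1,2])=\mathcal R$. If $m=1$ or $m=d-1$, then $k=n$, and the upper bounds of Theorem 1.1 are those of [14, Theorem 1.2]. So Theorem 1.1 follows from Theorem 1.2.

### Further remarks

If $k=d$, then $Q_3$ lies on the segment $Q_2Q_4$ and $\mathcal R$ is a triangle. For the complex Heisenberg group ($d=4$, $m=2$) its corners are $(0,0)$, $(\frac34,\frac34)$, $(\frac35,\frac3{10})$.

On a group of Heisenberg type, $k$ is the dimension of an irreducible Clifford module. For $m=2,3,\dots,10$ it equals $4,4,8,8,8,8,16,32,64$.

If $E$ is quasi-Assouad regular in the sense of [12, 15], with quasi-Assouad dimension $\gamma>0$, then $\kappa_E(\alpha)=\beta(1-\alpha/\gamma)_+$. In that case $\mathcal R(E)$ is the convex hull of $Q_1,Q_{2,\beta},Q(0),Q(\gamma)$.

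No claim is made about the boundary of $\mathcal R(E)$, or about upper bounds for general $E$ when $m=1$ or $m=d-1$.

The fourth vertex in [14, 15] comes from an $L^2\to L^q$ estimate of Stein–Tomas type. Our argument is different, and uses oscillation only through the $L^2$ bound for a single radius. An argument in the manner of Bourgain and Guth [5] reduces matters to points that lie on many spheres from each of two separated ranges of radii. One family is used to cover these points. To the other we apply a Kakeya type inequality of Gressman [6], which builds on work of Guth [7] and Zhang [18]. What remains is a sublevel set estimate, and there the number $k$ enters.

### Summary of the paper

- §2 collects algebraic and geometric facts and decomposes the means.
- §3 proves the basic estimates and reduces Theorem 1.2 (i) to a bound at $Q(\alpha)$.
- §4 derives that bound from an estimate for a single positive average, Proposition 4.1.
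- §5 proves Proposition 4.1, assuming a lemma on convex bodies which is proved in §6.
- §7 proves Theorem 1.2 (ii).

### Notation

Implicit constants may depend on $G$, on $E$ and on the exponents. In §§2–6 we assume $2\le m\le d-2$ and put
$$a=\frac{d-1}n,\qquad g=\frac{d-k}2 .$$
Thus $n\ge3$, $a\ge1$, $D/n=1+a$ and $h=k-1+g$.

## 2. Preliminaries

### 2.1. The structure matrices

For $\theta=(\theta_0,\bar\theta)\in\mathbb R^n$ let $B_\theta=\theta_0I+J^{\bar\theta}$. Skew symmetry and the Métivier condition give
$$|B_\theta v|=|B_\theta^\intercal v|\approx|\theta||v|.\tag{2.1}$$
Let $u_l$ be the least power of two with $u_l\ge l$. We use the following consequence of the Radon–Hurwitz bound [1]:

(2.2) *If there is an $l$-dimensional space of real $i\times i$ matrices whose nonzero elements are all invertible, then $u_l$ divides $i$.*

Hence $u_n\mid k$, and in particular $4\mid k$. Orthogonal complements of invariant subspaces are invariant, so $d=k$ or $d\ge2k$.

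### 2.2. Convex bodies

A *body* is a compact, origin symmetric convex set with nonempty interior in its ambient space. For a compact symmetric convex set $K$, let $r_i(K)$ be the largest radius of an $i$-dimensional ball centered at $0$ and contained in $K$.

Let $K$ be a body, with polar $K^\circ$ and norm $\|\cdot\|_K$. By John's theorem, $r_1(K)\ge r_2(K)\ge\cdots$ are comparable to the semiaxes of the John ellipsoid, and
$$|K|\approx\prod_ir_i(K),\qquad|K||K^\circ|\approx1,\qquad|K+[-v,v]|\gtrsim\|v\|_K|K|.\tag{2.3}$$
Also, $|K|$ is comparable to the volume of a central section times the volume of the projection to the orthogonal complement of that section.

Given $\omega\in S^{d-1}$, we write $P$ for the orthogonal projection onto $\omega^\perp$. A subspace of dimension $i+1$ meets $\omega^\perp$ in dimension at least $i$. Hence
$$r_i(PK)\ge r_{i+1}(K)\tag{2.4}$$
for every compact symmetric convex $K\subset\mathbb R^d$.

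### 2.3. Dyadic decomposition

Let $\pi_t(x)=(\frac12(|\underline x|^2-t^2),\bar x)$, so that $\mu_t=c\,t^{2-d}\delta_0(\pi_t)$. Convolution is given by $f*\mathcal K(x)=\int f(y)\mathcal K(y^{-1}x)dy$.

As in [9, 15] we decompose both in frequency and in the distance to the fold $\theta_0=0$. Write $1=\sum_{0\le\ell\le j}\zeta_{j,\ell}(\theta)$, where $\zeta_{j,\ell}$ is a smooth bump function adapted to the set
$$1+|\theta|\approx2^j,\qquad1+|\theta_0|\approx2^{j-\ell}.$$
Let $\chi$ be smooth, equal to $1$ for $1\le|\underline x|\le2$, and supported in $\frac12\le|\underline x|\le3$. For $t\in[1,2]$ put
$$\mathcal K^{j,\ell}_t(x)=\chi(\underline x)\int e^{i\theta\cdot\pi_t(x)}\zeta_{j,\ell}(\theta)\,d\theta,\qquad\mathcal A^{j,\ell}_tf=f*\mathcal K_t^{j,\ell}.$$
Then $|f*\mu_t|\lesssim\sum_{j,\ell}|\mathcal A^{j,\ell}_tf|$, and
$$|\mathcal K^{j,\ell}_t(x)|\lesssim_M2^{jn-\ell}\big(1+2^{j-\ell}||\underline x|-t|+2^j|\bar x|\big)^{-M}.\tag{2.5}$$
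A $t$-derivative multiplies the amplitude by $-it\theta_0$. So $2^{\ell-j}\partial_t\mathcal A_t^{j,\ell}$ has the same form as $\mathcal A_t^{j,\ell}$, and all estimates below apply to it as well.

## 3. Basic estimates

The following bound is essentially in [9]. We include a short proof by Laguerre expansions, in the spirit of [10].

**Lemma 3.1.** *For $t\in[1,2]$, $\ \|\mathcal A_t^{j,\ell}\|_{L^2\to L^2}\lesssim2^{-j(d-1)/2}2^{\ell/2}$.*

*Proof.* By (2.5) we may take $j$ large. Multiplying a convolution kernel by a character $e^{i\xi\cdot\underline x}$ does not change the operator norm, so Fourier inversion allows us to drop $\chi$. After a Fourier transform in $\bar x$ we must bound, for fixed $\bar\theta\ne0$, the operator on $L^2(\mathbb R^d)$ with kernel
$$e^{i\underline x^\intercal J^{\bar\theta}\underline y}\int e^{i\theta_0(|\underline x-\underline y|^2-t^2)/2}\zeta_{j,\ell}(\theta)\,d\theta_0 .$$

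Let $\pm ib_r$, $1\le r\le d/2$, be the eigenvalues of $J^{\bar\theta}$, so that $b_r\approx|\bar\theta|$. The operators with kernels $e^{i\underline x^\intercal J^{\bar\theta}\underline y-w|\underline x-\underline y|^2/2}$, $\operatorname{Re}w>0$, are simultaneously diagonalized by the special Hermite expansion. By the generating function of the Laguerre polynomials (see [17]), their eigenvalues are
$$\prod_r\frac{2\pi}{w+b_r}\Big(\frac{w-b_r}{w+b_r}\Big)^{\nu_r},\qquad\nu\in\mathbb N_0^{d/2}.$$
Let $w\to-i\theta_0$. Up to sign, the eigenvalues of our operator are
$$\int e^{i\phi(\theta_0)-i\theta_0t^2/2}\,\zeta_{j,\ell}(\theta)\prod_r\frac{2\pi}{b_r-i\theta_0}\,d\theta_0,\qquad\phi(\theta_0)=2\sum_r\nu_r\arctan\frac{\theta_0}{b_r}.$$

The amplitude has size and variation $O(2^{-jd/2})$, which settles the case $2^{j-\ell}\lesssim1$. Otherwise let $\Lambda=2^{-2j}\sum\nu_rb_r$. On the support we have $\phi'\approx\Lambda$ and $|\phi''|\approx\Lambda2^{-j-\ell}$, and $\phi'$ is monotone on each half line. If $\Lambda$ is small, van der Corput's first derivative test gives $O(2^{-jd/2})$. If $\Lambda\gtrsim1$, the second derivative test gives $O(2^{-jd/2}2^{(j+\ell)/2})$. ∎

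We now state the main estimate. Finite sets carry counting measure.

**Proposition 3.2.** *Let $\alpha,\kappa\ge0$ with $\alpha+\kappa\le1$, and define $p,q$ by (1.1). Let $0<\delta\le1\le L$, and let $\mathcal Z\subset[1,2]$ be a finite set with*
$$\#(\mathcal Z\cap I)\le A(L\delta)^{-\kappa}\big(|I|/(L\delta)\big)^\alpha\quad\text{for all intervals with }|I|\ge L\delta .$$
*For $t\in\mathcal Z$ let $T_tf=f*\mathcal K_t$, where $\mathcal K_t$ is supported in*
$$\{x:\ ||\underline x|-t|\le L\delta,\ |\underline x|\le3,\ |\bar x|\le\delta\},$$
*and suppose that*
$$\|\mathcal K_t\|_\infty\le L^{-1}\delta^{-n},\qquad\|T_t\|_{L^2\to L^2}\le L^{1/2}\delta^{(d-1)/2}.$$
*Then $f\mapsto(T_tf)_{t\in\mathcal Z}$ maps $L^{p,1}(G)$ to $L^{q,\infty}(G\times\mathcal Z)$ with norm $O_\varepsilon(A^{1/q}\delta^{-\varepsilon})$, for every $\varepsilon>0$.*

*Proof that Proposition 3.2 implies Theorem 1.2 (i).* Take the left endpoints of the closed dyadic subintervals of $[1,2]$ of length $2^{\ell-j}$ that meet $E$. Let $\mathcal Z$ be the translate of this set by any $s\in[0,2^{\ell-j}]$, and let $\mathcal Af=(\mathcal A^{j,\ell}_tf)_{t\in\mathcal Z}$. By the fundamental theorem of calculus and the end of §2.3, it suffices to show that
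$$\|\mathcal A\|_{L^p(G)\to L^q(G\times\mathcal Z)}\lesssim2^{-jc(p,q)},\qquad c(p,q)>0,\tag{3.1}$$
in the interior of $\mathcal R(E)$.

By (2.5) and Lemma 3.1, $\mathcal A$ is uniformly bounded on $L^\infty$, and for $1\le p\le2$,
$$\|\mathcal A\|_{L^p\to L^p}\lesssim(\#\mathcal Z)^{1/p}2^{-(j-\ell)(d-1)/p'}.$$
This is $O_\varepsilon(2^{j\varepsilon})$ at $Q_{2,\beta}$. Since $\#\mathcal Z\le2^{j-\ell}$, Lemma 3.1 also gives $\|\mathcal A\|_{L^2\to L^2}\lesssim2^{-j(d-2)/2}$.

Next let $\delta=2^{-j(1-\varepsilon)}$, $L=2^\ell$ and $\kappa=\kappa_E(\alpha)$. Truncate $\mathcal K^{j,\ell}_t$ to the set in Proposition 3.2. By (2.5) and Young's inequality, the discarded part has $L^p\to L^q$ norm $O_{M,\varepsilon}(2^{-jM})$ for all $p\le q$ and all $M$. The truncated kernels, divided by $C_\varepsilon2^{jn\varepsilon}$, satisfy the hypotheses with $A\lesssim_\varepsilon2^{2j\varepsilon}$.

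As $\varepsilon$ is arbitrary, $\mathcal A$ has restricted weak type norm $O_\varepsilon(2^{j\varepsilon})$ at each $Q(\alpha)$, and hence at every point of $\mathcal R(E)$. Interpolating with the $L^2$ bound gives exponential decay of this norm at interior points. The Marcinkiewicz theorem then gives (3.1). ∎

## 4. Estimates at $Q(\alpha)$

For $w\in G$ consider the thickened sphere
$$S_\delta(w,s)=\{y:\ ||\underline w-\underline y|-s|\le\delta,\ |\overline{y^{-1}w}|\le\delta\},$$
where the bar denotes the central component. The key point is that an average of radius $t$ behaves better on sets that are covered by few spheres of smaller radius.

**Proposition 4.1.** *There is a constant $C_0$ with the following property. Let $t\in[\frac12,3]$, $\delta>0$ and $H,R\ge1$. Let $\Omega$ be a Borel set covered by at most $H$ sets $S_\delta(w,s)$ with $\frac12\le s\le t-R\delta$. Then, for $\eta\ge C_0(H^a/R)^h$,*
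$$|\{\mathbf 1_\Omega*\mu_t>\eta\}|\lesssim R^{-1}\eta^{-1-1/h}(|\Omega|/\eta)^{D/n}.$$

In the rest of this section we deduce Proposition 3.2. Let $F\subset G\times\mathcal Z$ be bounded and let $|\varphi|\le\mathbf 1_F$. For an interval $I$ put
$$F_I=F\cap(G\times I),\qquad U_I=\sum_{t\in\mathcal Z\cap I}T_t^*[\varphi(\cdot,t)].$$
By duality it is enough to prove
$$|\{|U_{[1,2]}|>\lambda\}|\lesssim_\varepsilon\big(\delta^{-\varepsilon}A^{1/q}\lambda^{-1}|F|^{1/q'}\big)^{p'}.\tag{4.1}$$

### 4.1. Separation of radii

Let $M$ be a large integer. Constants in this section may depend on $M$.

**Lemma 4.2.** *Let $I\subset[1,2]$ be an interval and let $\Omega$ be one of the following sets:*

*(a) $\{|U_I|\ge\lambda\}$, where $|I|\le10ML\delta$;*

*(b) $\{|U_{I_1}|\ge\lambda,\ |U_{I_2}|\ge\lambda\}$, where $|I|>10ML\delta$ and $I_1,I_2\subset I$ are intervals at distance at least $|I|/M$.*

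*Then $\lambda|\Omega|\lesssim A^{1/q}|\Omega|^{1/p}|F_I|^{1/q'}$.*

To see that this implies (4.1), start with $[1,2]$ and repeatedly divide each interval longer than $10ML\delta$ into $M$ equal children. Fix $y$, and call a child $I'$ of $I$ significant if $|U_{I'}(y)|\ge|U_I(y)|/(2M)$. Either two significant children are nonadjacent, or there are at most two significant children. In the second case one of them satisfies $|U_{I'}(y)|\ge|U_I(y)|/4$, and we pass to that child.

There are at most $1+\log_M(1/\delta)$ generations. If $M$ is large in terms of $\varepsilon$, the set in (4.1) is therefore covered by sets of types (a) and (b), with $\lambda$ replaced by $c\delta^{\varepsilon/2}\lambda$. There are $O(M^2)$ such sets for each $I$. Since $p'\ge q'$, the sum of $|F_I|^{p'/q'}$ over one generation is at most $|F|^{p'/q'}$. Summing over the generations gives (4.1).

### 4.2. Proof of Lemma 4.2

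Write $F$ for $F_I$, assume $|\Omega|>0$, and put
$$N=\#(\mathcal Z\cap I),\qquad\eta=\frac{\lambda|\Omega|}{|F|},\qquad H=\frac{|F|}{\lambda\delta^n},\qquad\Gamma=\frac{\eta|F|}{NH\delta^D}=\frac{\lambda^2|\Omega|}{N\delta^{d-1}|F|}.$$
The $L^1$ and $L^\infty$ bounds for the kernels, and the $L^2$ bound for the operators, give respectively
$$\eta\lesssim1,\qquad L\le H,\qquad\Gamma\le L.\tag{4.2}$$
The assertion reads $\eta^q|F|\lesssim A|\Omega|^{q/p}$. Since $|\Omega|=\eta H\delta^n$, it is equivalent by (1.1) to
$$\Gamma N\eta^{\alpha/h}\lesssim A\,\delta^{-\kappa}H^{a-\kappa/n}.\tag{4.3}$$
In case (a) the left side is $O(A\delta^{-\kappa}L^{1-\kappa})$, and (4.3) follows from $L\le H$ and $a\ge1$.

In case (b) let $R=|I|/\delta$. We claim that
$$R\eta^{1/h}\lesssim H^a\max\{1,\Gamma^{-1}\}.\tag{4.4}$$
Granting this, the bound $N\le A\delta^{-\kappa}L^{-\alpha-\kappa}R^\alpha$ and (4.2) give
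$$\Gamma N\eta^{\alpha/h}\lesssim A\delta^{-\kappa}H^{a\alpha}L^{-\alpha-\kappa}\max\{\Gamma,\Gamma^{1-\alpha}\}\le A\delta^{-\kappa}H^{a\alpha+1-\alpha-\kappa}.$$
The last exponent of $H$ is at most $a-\kappa$, so (4.3) holds.

To prove (4.4), suppose that $I_2$ lies to the left of $I_1$. For $y\in\Omega$, the pairs $(w,t)\in F_{I_2}$ with $\mathcal K_t(y^{-1}w)\ne0$ have measure at least $\lambda L\delta^n=L|F|/H$. Choose $(w,t)$ uniformly at random in $F_{I_2}$, and then $s$ uniformly in $[t-2L\delta,t+2L\delta]$. Each $y\in\Omega$ lies in $S_\delta(w,s)$ with probability at least $1/(2H)$. Taking $\lceil2H\rceil$ independent samples, we find that many thickened spheres which together cover a set $\Omega_1\subset\Omega$ with $|\Omega_1|\ge|\Omega|/2$.

Now use $I_1$. If $F_t$ denotes the slice of $F$ at $t$, then
$$\tfrac12\eta|F|\le\lambda|\Omega_1|\le\sum_{t\in\mathcal Z\cap I_1}\int_{F_t}\mathbf 1_{\Omega_1}*|\mathcal K_t|.\tag{4.5}$$
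In polar coordinates, $\mathbf 1_{\Omega_1}*|\mathcal K_t|$ is at most a constant times an average of central translates of the functions $\mathbf 1_{\Omega_1}*\mu_{t'}$ with $|t'-t|\le L\delta$. Each such $t'$ exceeds the radii of the covering spheres by at least $R\delta/(2M)$. For small $c$, the values of these functions below $c\eta$ contribute at most $\eta|F|/4$ to (4.5).

If $R\eta^{1/h}\lesssim H^a$, then (4.4) holds. Otherwise Proposition 4.1 applies at all heights above $c\eta$. Summing over dyadic heights gives
$$\eta|F|\lesssim NR^{-1}\eta^{-1/h}(|\Omega|/\eta)^{D/n}=NR^{-1}\eta^{-1/h}H^{1+a}\delta^D.$$
This says that $\Gamma R\eta^{1/h}\lesssim H^a$, which proves (4.4). ∎

## 5. Proof of Proposition 4.1

### 5.1. Reduction to a sublevel set estimate

We use Gressman's form of the visibility lemma, specialized to indicator functions.

**Lemma 5.1** ([6, Lemma 1]). *Let $F\subset\mathbb R^D$ be a bounded Borel set. There are a Borel set $F'\subset F$ of full measure and a Borel field $\mathcal W(x)$ of $D\times D$ matrices of determinant $\pm1$ such that, for every polynomial map $\pi:\mathbb R^D\to\mathbb R^n$,*
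$$\int_{F'}\det\big(\pi'\,\mathcal W\mathcal W^\intercal(\pi')^\intercal\big)^{1/2}\,d\sigma_\pi\le C_D(\deg\pi)\,|F|^{1-n/D}.$$
*Here $\pi'$ is the Jacobian matrix, $\sigma_\pi=\delta_0(\pi)$ is the coarea measure on the set of regular zeros of $\pi$, and $\deg\pi$ is the product of the degrees of the components.*

An *$R$-slab* is a set of the form
$$\{\omega\in S^{d-1}:\ |\langle B_\theta v,\omega\rangle-\theta\cdot z|\le|\theta|\ \text{ for all }\theta\in\mathbb R^n\},\tag{5.1}$$
where $v\in\mathbb R^d$ and $z=(R,\bar z)\in\mathbb R^n$. For an ellipsoid $\mathcal E\subset\mathbb R^D$ centered at $0$, define
$$Z_\omega=\{\theta\in\mathbb R^n:\ (B_\theta^\intercal\omega,\bar\theta)\in\mathcal E\}.$$

**Proposition 5.2.** *Let $R\ge2$ and $H\ge1$. Let $Y\subset S^{d-1}$ have measure $\eta>0$ and be covered by at most $H$ $R$-slabs. Suppose that $|Z_\omega|\ge1$ for $\omega\in Y$. Then*
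$$R\eta^{1/h}\lesssim\Theta:=\max\{H^a,\ |\mathcal E|/\eta\}.$$

*Proof that Proposition 5.2 implies Proposition 4.1.* Let $F=\{\mathbf 1_\Omega*\mu_t>\eta\}$. We may assume $|F|>0$. Then $\eta<1$, so $R$ is large if $C_0$ is. For $y=(t\omega,0)$ one computes
$$\theta\cdot\pi_s(y^{-1}w)=\theta\cdot z-t\langle B_\theta\underline w,\omega\rangle,\qquad z=\big(\tfrac12(|\underline w|^2+t^2-s^2),\bar w\big).\tag{5.2}$$
This identity has two consequences.

First, if $s\le t-R\delta$ then $z_0\ge R\delta/2$, while (5.2) is $O(\delta|\theta|)$ for $y\in S_\delta(w,s)$. Multiply (5.2) by $cR/z_0$ and use left invariance. It follows that for every $x$ the set
$$Y_x=\{\omega:\ x\cdot(t\omega,0)\in\Omega\}$$
is covered by at most $H$ $cR$-slabs.

Second, the $w$-gradient of (5.2) at $w=0$ is $(-tB_\theta^\intercal\omega,\bar\theta)$. Left translations are affine maps of determinant one. Hence, for $\pi(x)=\pi_t(y^{-1}x)$ and $y=x\cdot(t\omega,0)$, the integrand in Lemma 5.1 is a constant times $|Z_\omega|^{-1}$, where $Z_\omega$ is formed with an ellipsoid $\mathcal E_x$ of volume $\approx1$ that does not depend on $\omega$.

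Integrate the inequality of Lemma 5.1 over $y\in\Omega$ and apply Fubini's theorem. This gives
$$\int_F\int_{Y_x}|Z_\omega|^{-1}d\omega\,dx\lesssim|\Omega||F|^{1-n/D}.$$
So for some $x\in F$ the inner integral is $O(|\Omega||F|^{-n/D})$. Since $|Y_x|>\eta$, there is $Y\subset Y_x$ of measure $\eta/2$ on which $|Z_\omega|\gtrsim\eta|F|^{n/D}/|\Omega|$.

Proposition 5.2 therefore applies to a dilate $\mathcal E$ of $\mathcal E_x$ with $|\mathcal E|\approx(|\Omega|/\eta)^{D/n}/|F|$. For large $C_0$, the hypothesis on $\eta$ excludes the first term in the maximum. Thus $R\eta^{1+1/h}\lesssim|\mathcal E|$, which is the assertion. ∎

We turn to the proof of Proposition 5.2.

### 5.2. Choice of a point in $Y$

Let $\mathcal N_\omega=\{(B_\theta^\intercal\omega,\bar\theta):\theta\in\mathbb R^n\}$ and
$$\Lambda_\omega=\{\xi\in\omega^\perp:\ (\xi,0)\in\mathcal E+\mathcal N_\omega\}.$$
The map $(\xi,\theta)\mapsto(\xi+B_\theta^\intercal\omega,\bar\theta)$ from $\omega^\perp\times\mathbb R^n$ to $\mathbb R^D$ preserves volume, so $|\mathcal E|\approx|\Lambda_\omega||Z_\omega|$. Define the following objects, all depending on $\omega$:
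$$\rho=r_1(Z_\omega),\qquad Z=\rho^{-1}Z_\omega,\qquad K=\rho\Lambda_\omega^\circ\subset\omega^\perp,$$
$$\mathcal C_0=\operatorname{conv}\{PB_\theta\xi:\ \theta\in Z,\ \xi\in K\}.$$
The set $\mathcal C_0$ is a body in $\omega^\perp$, because $PB_\theta$ is invertible on $\omega^\perp$ when $\theta_0\ne0$. For $\omega\in Y$,
$$\rho\gtrsim1,\qquad|Z|\ge\rho^{-n},\qquad|K|\gtrsim\rho^{d-1}/|\mathcal E|.\tag{5.3}$$

For a slab $\mathcal S$ as in (5.1), put $W=\{PB_\theta v:|\theta|\le1\}$. We claim that
$$\int_{S^{d-1}}|\mathcal C_0|\,d\omega\lesssim1,\qquad\int_{\mathcal S}|\mathcal C_0+W|\,d\omega\lesssim1.\tag{5.4}$$

Give $\mathbb R^D$ the inner product whose unit ball is $\mathcal E$. Let $\Phi(\omega)$ be the matrix, in an orthonormal basis, of the orthogonal projection onto $\mathcal N_\omega$. For $\dot\omega\in\omega^\perp$,
$$|d\Phi(\dot\omega)|\approx\sup_{\theta\in Z_\omega}\operatorname{dist}\big((B_\theta^\intercal\dot\omega,0),\mathcal N_\omega\big)=\sup_{\theta\in Z_\omega}\|PB_\theta^\intercal\dot\omega\|_{\Lambda_\omega}=\sup_{\xi\in\mathcal C_0}\langle\xi,\dot\omega\rangle .$$
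So the $(d-1)$-dimensional Jacobian of $\Phi$ is comparable to $|\mathcal C_0|$. Define $\Psi$ by $\theta\cdot\Psi(\omega)=\langle B_\theta v,\omega\rangle-\theta\cdot z$. In the same way, the Jacobian of $(\Phi,\Psi)$ is comparable to $|\mathcal C_0+W|$.

Both maps are rational of bounded degree, and their values are uniformly bounded on the respective domains of integration. By Bézout's theorem, any $d-1$ of their components take a given value at $O(1)$ regular points. The change of variables formula, applied to each minor, now gives (5.4).

Remove from $Y$ the points where $|\mathcal C_0|>C/\eta$, and from each slab the points where $|\mathcal C_0+W|>CH/\eta$. For large $C$ this removes measure at most $\eta/2$. Now pigeonhole over the slabs and over the dyadic size of $\rho$, using that $\rho^{-1}$ is summable over dyadic $\rho\gtrsim1$. We obtain a slab $\mathcal S$ and a set $Y'\subset Y\cap\mathcal S$ of remaining points, on which $\rho$ varies by a factor of at most $2$, with
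$$|Y'|\gtrsim\eta/(H\rho).\tag{5.5}$$

Fix $\omega\in Y'$. From now on $\rho,Z,K,\mathcal C_0,W$ refer to this point and this slab. Choose $\vartheta\in[0,1]$ so that $\mathcal C=\mathcal C_0+\vartheta W$ has volume $\max\{|\mathcal C_0|,H^{-1}|\mathcal C_0+W|\}$. Using (5.3) and $na=d-1$, we get
$$|\mathcal C|\lesssim\eta^{-1},\quad|\mathcal C+W|\lesssim H|\mathcal C|,\quad|Z|^{-a}|\mathcal C|/|K|\lesssim\Theta,\quad\langle v,\omega\rangle\ge R/2.\tag{5.6}$$
It remains to prove that
$$|\mathcal C|\gtrsim(R/\Theta)^{k-1+g}.\tag{5.7}$$

### 5.3. The long axes of $\mathcal C$

Let $g'=0$ if $d=k$, and $g'=g+1$ otherwise. The next lemma is where the absence of small invariant subspaces is used. It is proved in §6.

**Lemma 5.3.** *Let $Z\subset\mathbb R^n$ be a centered ellipsoid with $r_1(Z)=1$. Let $K,\mathcal C$ be bodies in $\omega^\perp$ with $PB_\theta K\subset\mathcal C$ for all $\theta\in Z$. Let $\langle v,\omega\rangle\ge\frac12$ and $W=\{PB_\theta v:|\theta|\le1\}$. Suppose that $H\ge1$ and*
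$$|\mathcal C+W|\lesssim H|\mathcal C|,\qquad H^a\le\Theta,\qquad|Z|^{-a}|\mathcal C|/|K|\lesssim\Theta .$$
*Then $\prod_{i=1}^{k-1}r_i(\mathcal C)\gtrsim H^{g'}\Theta^{1-k}$.*

By (5.6) we may apply this to $K/R$, $\mathcal C/R$ and $v/R$. The result is
$$\prod_{i=1}^{k-1}r_i(\mathcal C)\gtrsim H^{g'}(R/\Theta)^{k-1}.\tag{5.8}$$
If $d=k$, this is (5.7).

### 5.4. The short axes of $\mathcal C$

Let $d>k$, so that $g\ge2$. Here we use the curvature of the sphere. The body
$$\widetilde{\mathcal E}=\{(\xi,\theta)\in\mathbb R^d\times\mathbb R^n:\ (\xi,\bar\theta)\in\mathcal E,\ |\langle v,\xi\rangle-\theta\cdot z|\le2\rho\}$$
has volume $4\rho|\mathcal E|/R$. Let $\widetilde\Lambda\subset\mathbb R^d$ be its section at $\theta=0$, and let $l_1\le\dots\le l_d$ be the numbers $r_i(\widetilde\Lambda)$ in increasing order. Let $\mathcal T$ be the set of $\theta$ in the projection of $\widetilde{\mathcal E}$ with $\rho/4\le|\theta|\le2\rho$. Then
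$$|\mathcal T|\lesssim\min\{\rho^n,\ |\widetilde{\mathcal E}|/|\widetilde\Lambda|\}.$$

For $\omega'\in Y'$ and $\theta\in Z_{\omega'}$ we have $(B_\theta^\intercal\omega',\theta)\in\widetilde{\mathcal E}$. In particular $|Z_{\omega'}\cap\mathcal T|\gtrsim1$.

For fixed $\theta\in\mathcal T$, the same inclusion confines $B_\theta^\intercal\omega'$ to a translate of $2\widetilde\Lambda$. By (2.1), $\omega'$ then lies in a box with sides $O(l_i/\rho)$. The projection of spherical measure to a subspace of codimension two has bounded density. So this box has spherical measure $O(\rho^{2-d}l_1\cdots l_{d-2})$, and Fubini's theorem gives
$$|Y'|\lesssim|\mathcal T|\,\rho^{2-d}\,l_1\cdots l_{d-2}.$$
Since $(l_{d-1}l_d)^g\ge l_{k+1}\cdots l_d$, we have $(l_1\cdots l_{d-2})^g\lesssim|\widetilde\Lambda|^{g-1}l_1\cdots l_k$. Therefore
$$|Y'|^g\lesssim\rho^{\,n-(d-2)g}\,|\widetilde{\mathcal E}|^{g-1}\,l_1\cdots l_k.\tag{5.9}$$

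Now let $K_1=K+[-v/H,v/H]\subset\mathbb R^d$. By (5.3) and (5.6), $|K_1|\gtrsim\rho^d/(H|\widetilde{\mathcal E}|)$. If $\xi\in\widetilde\Lambda$, then $P\xi\in\Lambda_\omega$ and $|\langle v,\xi\rangle|\le2\rho$. Thus $K_1\subset3\rho\widetilde\Lambda^\circ$, and $r_i(K_1)\lesssim\rho/l_i$. With (5.9) and (5.5) we obtain
$$\prod_{i=k+1}^dr_i(K_1)\gtrsim\frac{\rho^{2g}\,l_1\cdots l_k}{H|\widetilde{\mathcal E}|}\gtrsim\frac{\rho^{-n}}H\Big(\frac{\rho^d|Y'|}{|\widetilde{\mathcal E}|}\Big)^g\gtrsim\frac{\rho^{(d-2)g-n}}{H^{g+1}}\Big(\frac R\Theta\Big)^g.$$
The power of $\rho$ on the right is $\gtrsim1$.

By (2.3) and (5.6), $W\subset CH\mathcal C$. So $PB_\theta K_1\subset C\mathcal C$ for a unit vector $\theta\in Z$. Now (2.1) and (2.4) give $r_i(\mathcal C)\gtrsim r_{i+1}(K_1)$, and hence
$$\prod_{i=k}^{d-1}r_i(\mathcal C)\gtrsim H^{-g'}(R/\Theta)^g.$$
Together with (5.8) this proves (5.7), and with it Proposition 5.2. ∎

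## 6. Proof of Lemma 5.3

### 6.1. Inequalities between axes

Let $1=\lambda_1\ge\dots\ge\lambda_n$ be the semiaxes of $Z$, with unit directions $\theta^1,\dots,\theta^n$. Define
$$\widetilde K=\{\xi\in\mathbb R^d:\ PB_\theta\xi\in\mathcal C\text{ for all }\theta\in Z\}.$$
This is a body, by (2.1) and (2.4). Put
$$c_i=r_i(\mathcal C),\qquad\sigma_i=r_i(\widetilde K),\qquad\tau=\max_{\xi\in\widetilde K}\langle\xi,\omega\rangle,$$
$$\nu=\lambda_1\cdots\lambda_n,\qquad\Delta=\frac{|\mathcal C|}{|K|},\qquad\Pi=c_1\cdots c_{n-1},\qquad\phi=\frac\Pi{\sigma_1\cdots\sigma_{n-1}} .$$
For $1\le i<k$ let $l(i)$ be the largest $l\le n-1$ with $u_l\mid i$, and put $\epsilon_i=\lambda_{l(i)+1}$. We claim that
$$c_i\gtrsim\sigma_{i+1}\ \ (i<d),\qquad c_i\gtrsim\lambda_{i+1}\sigma_1\ \ (i<n),\qquad c_i\gtrsim\epsilon_i\sigma_i\ \ (i<k).\tag{6.1}$$

The first two follow from (2.4), applied to $B_{\theta^1}\widetilde K$ and to $\{B_\theta\xi:\theta\in Z\}$, where $\xi$ is a longest vector in $\widetilde K$.

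For the third, let $U$ be any subspace of dimension $i$, and let $l=l(i)$. The spaces $B_{\theta^1}U,\dots,B_{\theta^{l+1}}U$ cannot all coincide. If $l+1<n$ this would contradict (2.2), and if $l+1=n$ it would make $U$ invariant. By compactness in $U$ and in the orthonormal frame, the convex hull of the images of the unit ball of $U$ contains an $(i+1)$-dimensional ball of radius $\gtrsim1$. Take $U$ to realize $\sigma_i$. Since $\epsilon_i\theta^j\in Z$ for $j\le l+1$, the claim follows from (2.4).

Next we use the hypothesis on $W$. By (2.3), $W\subset CH\mathcal C$, so $v\in CH\widetilde K$. Also $r_{n-1}(W)\gtrsim|v|$, so $|\mathcal C+W|\gtrsim|v|^{n-1}c_n\cdots c_{d-1}$. Hence
$$\tau\gtrsim H^{-1},\qquad\Pi\gtrsim|v|^{n-1}H^{-1}\gtrsim H^{-1}.\tag{6.2}$$

The determinant of $PB_\theta$ on $\omega^\perp$ is
$$\det B_\theta\,\langle B_\theta^{-1}\omega,\omega\rangle=\theta_0\det B_\theta\,|B_\theta^{-1}\omega|^2.$$
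For a suitable sign, $\theta=\frac12(\pm\theta^1+(\lambda_n,0))\in Z$ has $|\theta|\approx1$ and $\theta_0\ge\lambda_n/2$. So $\Delta\gtrsim\lambda_n$. With the hypothesis on $\Theta$ this gives
$$\Delta^{-1}\gtrsim\Theta^{-1}\nu^{-a},\qquad\Theta\gtrsim\lambda_n\nu^{-a}.\tag{6.3}$$

Since $K\subset\widetilde K\cap\omega^\perp$, we have $|\widetilde K|\gtrsim\tau|K|$, that is,
$$\Delta\gtrsim\tau\,\frac{c_1\cdots c_{d-1}}{\sigma_1\cdots\sigma_d}.$$
Using $c_j\gtrsim\sigma_{j+1}$ for $j\ge i$, we get
$$c_i\gtrsim\frac\tau\Delta\prod_{j\le i}\frac{c_j}{\sigma_j}.\tag{6.4}$$
In particular, by (6.1),
$$c_i\gtrsim\frac{\tau\phi}\Delta\,\epsilon_n\cdots\epsilon_i,\qquad n\le i<k.\tag{6.5}$$

Finally, let $e_i$ be the unit axes of the John ellipsoid of $\widetilde K$. Then $|\langle e_i,\omega\rangle|\lesssim\tau/\sigma_i$ and $|\langle v,e_i\rangle|\lesssim H\sigma_i$. Expanding $\langle v,\omega\rangle$ in this basis gives $1\lesssim\tau|v|/\sigma_{n-1}+H\sigma_n$. Thus
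$$\tau\gtrsim\sigma_{n-1}/|v|\qquad\text{or}\qquad\sigma_n\gtrsim H^{-1}.\tag{6.6}$$

### 6.2. The loss from the shape of $Z$

Let $b=k-n$, and let $w_l=\lambda_{l+1}/\lambda_l\le1$ for $1\le l<n$. Then $\lambda_n=\prod w_l$ and $\nu=\prod w_l^{n-l}$. Multiplying the inequalities (6.5) produces the factor
$$\mathcal P=\prod_{i=n}^{k-1}\epsilon_i^{k-i}=\prod_lw_l^{S_l}.$$
Since $u_l\mid k$, the exponent $S_l$ is the sum of the multiples of $u_l$ in $[1,b]$:
$$S_l=\tfrac12uM(M+1),\qquad u=u_l,\quad M=\lfloor b/u\rfloor .$$
We shall use
$$a\ge1+\frac{b-1}n,\qquad S_1=\frac{b(b+1)}2,\qquad S_l\le\frac{n-l}n\,b^2\quad(2\le l<n).\tag{6.7}$$
For the last inequality, note that $S_l\le b^2/u$, and that $u(n-l)\ge n$ unless $u=l=n-1$. In that case $b=(M+1)u-1$, so $S_l=(b+1)(b+1-u)/(2u)\le b^2/n$.

### 6.3. The first alternative in (6.6)

By (6.1), $\Pi\gtrsim\nu\sigma_1^{n-1}$. Taking a geometric mean with (6.2) gives
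$$\tau\phi\gtrsim\frac\Pi{|v|\sigma_1^{n-2}}\gtrsim H^{-\frac1{n-1}}\nu^{\frac{n-2}{n-1}}.$$
By (6.2), (6.3) and (6.5),
$$c_1\cdots c_{k-1}\gtrsim H^{-\frac{k-1}{n-1}}\,\Theta^{-b}\,\nu^{-b(a-\frac{n-2}{n-1})}\,\mathcal P.\tag{6.8}$$
When $b=0$, (6.8) follows from (6.2) alone. So this subsection also covers $b=0$ under either alternative.

We have $a-\frac{n-2}{n-1}\ge\frac{b-1}n+\frac1{n-1}$. By (6.7) it follows that $S_l\le b(n-l)(a-\frac{n-2}{n-1})$ for all $l$. Hence the product of the last two factors in (6.8) is at least $1$.

Moreover, since $k\ge4$, and $g=0$ or $g\ge2$,
$$\frac{k-1}{n-1}+g'\le\frac23(k-1+2g)\le(n-1)a.$$
As $H^a\le\Theta$, the right side of (6.8) is at least $H^{g'}\Theta^{-(n-1)-b}=H^{g'}\Theta^{1-k}$.

### 6.4. The second alternative in (6.6)

Now $b\ge1$, and $c_n\gtrsim\epsilon_n/H$ by (6.1). Using (6.5) for $i>n$, together with $\tau\gtrsim H^{-1}$, we get
$$c_1\cdots c_{k-1}\gtrsim\Pi\,H^{-b}(\phi/\Delta)^{b-1}\,\mathcal P.\tag{6.9}$$
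Since $b+1+g'\le na-(n-2)$, it follows from (6.2), (6.3) and $H^a\le\Theta$ that
$$c_1\cdots c_{k-1}\gtrsim H^{g'}\Theta^{1-k}\cdot(\lambda_n\nu^{-a})^{\frac{n-2}a}(\phi\nu^{-a})^{b-1}\,\mathcal P.$$
The first inequality in (6.1) for $i\le n-2$, and the second for $i=n-1$, give $\phi\gtrsim\lambda_n$. So it is enough to have $S_l\le T_l$ for all $l$, where
$$T_l=\Big(b-1+\frac{n-2}a\Big)\big((n-l)a-1\big)\ \ge\ \frac{n-l}n(b-1)^2+(n-l-1)(k-3).$$

**The case $l=1$.** Here
$$T_1-S_1\ge\Big[\frac{(b-1)(b-4)}6+n-3\Big]+(n-3)(k-3).\tag{6.10}$$
The bracket is nonnegative. This is clear for $n\ge4$, and for $n=3$ it holds because $b\equiv1\pmod4$.

**The case $2\le l\le n-2$.** Then $n\ge4$, and
$$(n-l-1)(k-3)\ge\frac{n-l}2(b+1)\ge\frac{n-l}n(2b-1).$$
So $T_l\ge\frac{n-l}nb^2\ge S_l$.

**The case $l=n-1$.** We may assume $M\ge1$. It suffices that $\frac12nuM(M+1)\le(b-1)^2$.

- If $u>n$, then $b-1\ge Mu$, and the inequality holds.
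- If $u=n$, then $b-1\ge(M-\frac14)u$, and it holds for $M\ge2$.
- If $u=n-1\ge4$, then $b-1\ge(M+\frac12)u$, and it holds.
- If $u=n-1=2$, then $b-1=2M$ with $M$ even, and it holds unless $M=2$.

This leaves two exceptional cases.

*Suppose that $n\ge4$ is a power of two and $k=2n$.* Then $\epsilon_{n-1}=\lambda_2$. Use the three inequalities in (6.1) for $i\le n-3$, $i=n-2$ and $i=n-1$, respectively. They give
$$\phi\gtrsim\lambda_{n-1}\lambda_2=\lambda_nw_1/w_{n-1}.$$
With this bound for $\phi$, the requirements for $l=1$ and $l=n-1$ become
$$S_1+n-1\le T_1,\qquad S_{n-1}\le T_{n-1}+n-1,$$
and the others are unchanged. The first follows from (6.10). The second holds since $S_{n-1}=n$ and $T_{n-1}\ge1$.

*Suppose that $n=3$ and $k=8$.* Then $S_1=15$ and $S_2=6$. If $d\ge16$, then $a\ge5$ and $T_2\ge16$, so we are done.

If $d=8$, then $a=\frac73$, $g'=0$ and $\nu=w_1^2w_2$. By (6.4), $c_1\gtrsim w_1/(H\Delta)$, and by (6.1), $c_2\gtrsim\sigma_3\gtrsim H^{-1}$. Thus $\Pi\gtrsim w_1H^{-2}\Delta^{-1}$. A geometric mean with (6.2) gives $\Pi\gtrsim H^{-9/7}(w_1/\Delta)^{2/7}$. Insert this and $\phi\gtrsim w_1w_2$ into (6.9):
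$$c_1\cdots c_7\gtrsim H^{-\frac{44}7}\Delta^{-\frac{30}7}w_1^{19+\frac27}w_2^{10}\ge H^{-\frac{44}7}\big(\nu^{-a}\Delta\big)^{-\frac{30}7}\gtrsim\Theta^{-\frac{342}{49}}\ge\Theta^{-7}.$$

This completes the proof of Lemma 5.3, and of Theorem 1.2 (i). ∎

## 7. Necessary conditions

Let $m\ge1$ be arbitrary, and assume that $M_E:L^p\to L^q$ is bounded. Translation invariance forces $p\le q$.

### 7.1. An example for each invariant subspace

The following construction plays the role of the Knapp type examples for $m=1$ in [14, 15]. Let $V\ne\{0\}$ be invariant, and put $h_V=(d+\dim V-2)/2$. Write $\underline x=x'+x''$ with $x'\in V$ and $x''\in V^\perp$.

Let $I$ be an interval meeting $E$, with $\delta\le\rho=|I|\le1$, and put $R=\rho/\delta$. Choose $e\in V$ with $|e|\in E\cap I$. For a large constant $C_1$, the set
$$\Omega=\{y:\ |y'-e|\le C_1R^{-1},\ |y''|\le C_1R^{-1/2},\ ||\underline y|-|e||\le C_1\delta,\ |\bar y|\le C_1\delta\}$$
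has measure $O(\delta^nR^{-h_V})$. For $t\in E\cap I$, the set
$$F_t=\{x:\ |x'|\le10\rho,\ |x''|\le(\rho\delta)^{1/2},\ 0\le|\underline x-e|-t\le\delta,\ |\bar x+\underline x^\intercal Je|\le\delta\}$$
has measure $\gtrsim\delta^DR^{h_V}$. The sets $F_t$ are disjoint for $2\delta$-separated values of $t$.

Let $x\in F_t$ and $\omega_0=(e-\underline x)/|e-\underline x|$. Then $|\omega_0''|\le R^{-1/2}$. So the set of $\omega\in S^{d-1}$ with
$$|\omega'-\omega_0'|\le10R^{-1},\qquad|\omega''|\le R^{-1/2}$$
has measure $\gtrsim R^{-h_V}$.

For such $\omega$ let $y=x\cdot(t\omega,0)$. Then $\underline y-e=t(\omega-\omega_0)+O(\delta)$, so $|y'-e|\lesssim R^{-1}$ and $|y''|\lesssim R^{-1/2}$. Since $V$ and $V^\perp$ are both invariant,
$$\langle B_\theta\underline x,\underline y-e\rangle=O(\delta|\theta|).$$
Consequently
$$|\underline y|^2-|e|^2=t^2-|e-\underline x|^2+2\langle\underline x,\underline y-e\rangle=O(\delta),\qquad\bar y=\bar x+\underline x^\intercal J\underline y=O(\delta).$$
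Thus $y\in\Omega$, and $\mathbf 1_\Omega*\mu_t\gtrsim R^{-h_V}$ on $F_t$. Testing $M_E$ on a smooth majorant of $\mathbf 1_\Omega$ of comparable norm gives
$$N(E\cap I,\delta)^{1/q}\lesssim\delta^{\frac np-\frac Dq}\,(|I|/\delta)^{h_V(1-\frac1p-\frac1q)}.\tag{7.1}$$

### 7.2. Proof of Theorem 1.2 (ii)

Taking $|I|=\delta$ in (7.1) gives $n/p\le D/q$. So if $q=\infty$, the point $(\frac1p,\frac1q)$ is $Q_1$. Otherwise put
$$\kappa=D-nq/p\in[0,d-1].$$
This number determines the ray from $Q_1$ on which the point lies. It equals $d-1$ at $Q_{2,\beta}$, and $\kappa_E(\alpha)$ at $Q(\alpha)$.

Suppose that $\kappa\ge\beta$. Then the ray meets the segment joining $Q_{2,\beta}$ and $Q(0)$. Taking $V=\mathbb R^d$ and $I=[1,2]$ in (7.1) gives
$$\frac Dp\le d-1+\frac{n-\beta}q .$$
Equality holds on that segment, and the inequality is strict at $Q_1$. So the point lies between $Q_1$ and the segment, and belongs to $\mathcal R(E)$.

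Suppose that $\kappa<\beta$, and put $\alpha=h(q-1-q/p)$. Taking $\dim V=k$ in (7.1) shows that $\kappa_E(\alpha_+)\le\kappa$, so in particular $\alpha>0$. Since $\kappa_E$ is continuous and $\kappa_E(1)=0$, there is $\alpha_0\in(0,\min\{\alpha,1\}]$ with $\kappa_E(\alpha_0)=\kappa$. By (1.1), the point lies on the segment from $Q_1$ to $Q(\alpha_0)$, and again belongs to $\mathcal R(E)$. ∎
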